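\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\raag}{A_\Gamma}
\newcommand{\piaG}{\Pi\mathrm{A}_\Gamma}
\newcommand{\CGi}{C_\Gamma(\iota)}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}

\title{Palindromic automorphisms of right-angled Artin groups:\\ a short proof of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
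\maketitle

\begin{abstract}
We give a short proof of the theorem of Fullarton and Thomas that the palindromic automorphism group of a right-angled Artin group is generated by diagram automorphisms, inversions and elementary palindromic automorphisms. The proof assumes only the solution of the word problem and Servatius' description of centralisers. It also recovers their generating sets for stabilisers of vertices.
\end{abstract}

\section{Introduction}\label{Intro}

Fix a finite simplicial graph $\G$ on the vertices $V=\{v_1,\dots,v_n\}$. Its \emph{right-angled Artin group} is
\[ \raag=\langle\, V \mid [v_i,v_j]=1 \text{ whenever $v_i$ and $v_j$ are adjacent in $\G$}\,\rangle . \]
A \emph{palindrome} is a word on $V^{\pm1}$ that coincides, letter for letter, with its reverse. We write $\piaG$ for the set of \emph{palindromic} automorphisms of $\raag$, namely those that send each vertex to an element represented by a palindrome.

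Two extreme cases are well understood. If $\G$ has no edges, then $\piaG$ is Collins' palindromic automorphism group of a free group. Collins~\cite{Col95} found a finite presentation for it, and Fullarton~\cite{Ful15} gave a second proof of finite generation, by folding graphs. If $\G$ is complete, then $\piaG$ is the level 2 congruence subgroup of $\GL(n,\Z)$.

The general case is due to Fullarton--Thomas~\cite{FT18}, whose generators are of three kinds. A \emph{diagram automorphism} permutes $V$ by a symmetry of $\G$. The \emph{inversion} $\iota_i$ inverts $v_i$ and fixes the other vertices. For $i\neq j$, the \emph{elementary palindromic automorphism} $P_{ij}$ sends $v_i$ to $v_jv_iv_j$ and fixes the other vertices; it is defined exactly when $v_j$ dominates $v_i$ (see Section~\ref{Prelims}). Our purpose is to give a simpler proof of the main result of~\cite{FT18}.

\begin{maintheorem}[Fullarton--Thomas]\label{palgens}
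For every $\G$, the set $\piaG$ is a subgroup of $\Aut(\raag)$, and the diagram automorphisms, the inversions and the well-defined $P_{ij}$ form a finite generating set for it.
\end{maintheorem}

The same argument gives the generating sets of~\cite{FT18} for stabilisers of vertices, in Theorem~\ref{stabs}. We do not revisit the results of that paper on the palindromic Torelli group or on the full centraliser of the hyperelliptic involution.

The original proof establishes a clique-palindromic normal form and then adapts Laurence's proof~\cite{Lau95} that $\Aut(\raag)$ is finitely generated. It runs two inductions over the vertices, ordered by the ranks of their centralisers, and treats one domination class at a time. The inductive steps rely on Proposition~3.5, Lemma~5.5 and Proposition~6.1 of~\cite{Lau95}, on generators for the congruence subgroup, and on an extension of Collins' argument to free products.

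We need neither this normal form nor these inductions, and we quote none of these results. The reason is that the moves suggested by a naive reduction procedure are always available. Let $\alpha$ be palindromic and act trivially on mod 2 homology. Parity and a single application of Servatius' Centraliser Theorem show that if a vertex $x$ occurs in $\alpha(v)$, then $x$ dominates $v$ (Corollary~\ref{dominate}). We may therefore work on all of $V$ at once. The Euclidean algorithm makes $\alpha$ diagonal on homology, which removes from each $\alpha(v)$ all letters adjacent to $v$ (Lemma~\ref{euclid}). We then minimise the total length of the palindromes $\alpha(v)$. At a minimum their first halves define a ping-pong table, and this forces $\alpha$ to be the identity (Proposition~\ref{nielsen}).

The ingredients have precedents. Corollary~\ref{dominate} takes the place of Laurence's Proposition~3.5, and the even form of the Euclidean algorithm is standard; see \cite[Lemma~2.4]{Ful15}. Comparing halves of words goes back to Nielsen, and is applied to palindromes in \cite[Proposition~2.2]{Col95} and in~\cite{FT18}. Treating adjacent domination by matrices and non-adjacent domination by word length parallels Day's separation of short-range from long-range automorphisms~\cite{Day09}. The induction that ends the proof of Proposition~\ref{nielsen} is that of the Crisp--Farb ping-pong lemma, as presented by Koberda \cite[Lemma~3.1]{Kob12}.

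\section{Preliminaries}\label{Prelims}

We fix notation for the graph in Section~\ref{Graph}, state the results that we quote in Section~\ref{combis}, and collect some immediate properties of palindromic automorphisms in Section~\ref{Auts}.

\subsection{Graph-theoretic notions}\label{Graph}

Write $\lk(v)$ for the set of neighbours of $v\in V$, and put $\st(v)=\lk(v)\cup\{v\}$. A vertex $x$ \emph{dominates} $v$, written $v\leq x$, if $\lk(v)\subseteq\st(x)$. We also set
\[ N(v)=\{x\in V \mid \lk(v)\subseteq\lk(x)\}. \]
This set contains $v$, and all of its members dominate $v$. Two properties follow directly from the definition.
\begin{itemize}
\item[(N1)] Every vertex of $N(v)$ is adjacent to every vertex of $\lk(v)$. In particular, $N(v)$ and $\lk(v)$ are disjoint.
\item[(N2)] If $u\in\lk(v)$, then $N(u)\subseteq\lk(v)$.
\end{itemize}

\subsection{Words and centralisers}\label{combis}

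A \emph{letter} is a member of $V^{\pm1}$. Adjacency, $\lk$ and $N$ are defined for letters by ignoring the exponent; thus $a$ is adjacent to neither $a$ nor $a^{-1}$. A word is \emph{on} $U\subseteq V$ if its letters lie in $U^{\pm1}$. We write $|w|$ for the number of letters in a word $w$, and $w^{\rev}$ for its reverse. Equations between words are to be read in $\raag$.

A word is \emph{reduced} if it has least length among the words for its element. A \emph{shuffle} interchanges two consecutive letters that are adjacent in $\G$. We use the solution of the word problem in the following form \cite{Ser89,HM95}.
\begin{itemize}
\item[(W1)] Any two reduced words for the same element are related by shuffles.
\item[(W2)] A word that is not reduced has a subword $y\,c\,y^{-1}$, where $y$ is a letter and $c$ is a possibly empty word on $\lk(y)$. We call these occurrences of $y$ and $y^{-1}$ a \emph{cancelling pair}.
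\end{itemize}
By (W1), all reduced words for $g\in\raag$ involve the same set of vertices, denoted $\supp(g)$. We call $g$ \emph{cyclically reduced} if none of these words has the form $awa^{-1}$ with $a$ a letter. The only other result that we quote is the Centraliser Theorem.

\begin{theorem}[Servatius {\cite[Section III]{Ser89}}]\label{servcent}
Let $g\neq1$ be cyclically reduced, and let $V_1,\dots,V_s$ be the connected components of $\supp(g)$ in the complement graph of $\G$. Write $g=p_1^{r_1}\cdots p_s^{r_s}$, where $r_i\geq1$ and $p_i\in\langle V_i\rangle$ is not a proper power. Then the centraliser of $g$ is generated by $p_1,\dots,p_s$ together with the vertices adjacent to all of $\supp(g)$.
\end{theorem}

\subsection{Automorphisms}\label{Auts}

We compose from right to left. Let $\iota=\iota_1\cdots\iota_n$, and let $\CGi$ be its centraliser in $\Aut(\raag)$. Reversing words induces the anti-automorphism $g\mapsto g^{\rev}=\iota(g)^{-1}$ of $\raag$. Hence $\alpha\in\CGi$ if and only if $\alpha(v)=\alpha(v)^{\rev}$ for all $v\in V$, and so $\piaG\subseteq\CGi$. Substituting palindromes for the letters of a palindrome gives a palindrome, so $\piaG$ is closed under composition.

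Let $\alpha\in\piaG$. In $H_1(\raag,\Z/2)$, a palindrome of even length is zero, and one of odd length equals its middle letter. Since $\alpha$ acts invertibly on this space, there is a permutation $\delta$ of $V$ such that every palindrome for $\alpha(v)$ has odd length and middle letter $\delta(v)^{\pm1}$. The action of $\alpha$ on $H_1(\raag,\Z/2)$ is then given by $\delta$. We call $\alpha$ \emph{pure} if $\delta$ is the identity.

If $v_i\leq v_j$ and $i\neq j$, then every neighbour of $v_i$ commutes with $v_j$. So $P_{ij}$ is an automorphism, with inverse $v_i\mapsto v_j^{-1}v_iv_j^{-1}$. (Corollary~\ref{dominate} shows that domination is also necessary.) Let $E$ be the group generated by these $P_{ij}$ and the inversions. Its generators and their inverses are pure palindromic, and hence so are all of its elements.

\section{Palindromic automorphisms}\label{Palindromic}

This section contains the proof of Theorem~\ref{palgens}. Section~\ref{support} restricts the vertices that can occur in the image of a vertex. Section~\ref{homology} uses this to simplify a pure palindromic automorphism by column operations, and Section~\ref{length} completes the simplification by reducing lengths. The generating sets are read off in Section~\ref{gens}.

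\subsection{The centraliser $\CGi$ and domination}\label{support}

We state the first lemma for members of $\CGi$, so that it applies both to a palindromic automorphism and to its inverse.

\begin{lemma}\label{parity}
Suppose that $\alpha\in\CGi$ acts on $H_1(\raag,\Z/2)$ by a permutation $\delta$ of the basis $V$. Let $v\in V$ and $x\in\supp(\alpha(v))$. Then at most one $u\in\st(v)$ satisfies $\delta(u)\notin\lk(x)$. Moreover, if $x\in\delta(\st(v))$, then $x$ has non-zero exponent sum in $\alpha(v)$.
\end{lemma}

\begin{proof}
Put $g=\alpha(v)$, so that $g=g^{\rev}$. If $awa^{-1}$ were a reduced word for $g$, then $a^{-1}w^{\rev}a$ would be another. This contradicts (W1), as shuffles preserve the order of the letters $a^{\pm1}$. So $g$ is cyclically reduced. Apply Theorem~\ref{servcent}, numbering the components so that $x\in V_1$.

Let $\pi:\raag\to\Z^{V\setminus\lk(x)}$ record the exponent sums of the vertices outside $\lk(x)$. Apart from $p_1$, all of the listed generators of the centraliser of $g$ lie in $\langle\lk(x)\rangle$. Thus $\pi$ maps this centraliser into $\Z\,\pi(p_1)$, and $\pi(g)=r_1\pi(p_1)$.

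Suppose that $u\in\st(v)$ and $\delta(u)\notin\lk(x)$. Since $\alpha(u)$ commutes with $g$, the vector $\pi(\alpha(u))$ is a multiple of $\pi(p_1)$. It is also congruent mod 2 to the basis vector $\delta(u)$. Hence $\pi(p_1)\equiv\delta(u) \pmod 2$, and this determines $u$. If $\delta(u)=x$, then the $x$-coordinate of $\pi(p_1)$ is odd, so that of $\pi(g)$ is non-zero.
\end{proof}

\begin{corollary}\label{dominate}
Let $\alpha$ and $\delta$ be as in Lemma~\ref{parity}. Then:
\begin{enumerate}
\item $\delta$ is an automorphism of $\G$; and
\item if $\delta$ is the identity and $x\in\supp(\alpha(v))$, then $v\leq x$, and either $x\in N(v)$, or $x\in\lk(v)$ and $x$ has non-zero exponent sum in $\alpha(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $x=\delta(v)$, which has odd exponent sum in $\alpha(v)$. The exceptional vertex $u$ in the lemma is then $v$, so $\delta(\lk(v))\subseteq\lk(\delta(v))$. Thus $\delta$ takes edges to edges, which suffices as $\G$ is finite.

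For (2), if $x\notin\lk(v)$, then the exceptional vertex is $v$, so $\lk(v)\subseteq\lk(x)$. If $x\in\lk(v)$, then the exceptional vertex is $x$, so $\lk(v)\subseteq\st(x)$, and the last assertion of the lemma applies.
\end{proof}

\subsection{Column operations on pure palindromic automorphisms}\label{homology}

Let $\Phi(\alpha)\in\GL(n,\Z)$ be the matrix of $\alpha$ on $H_1(\raag,\Z)$. Its $(i,j)$ entry is the exponent sum of $v_i$ in $\alpha(v_j)$.

\begin{lemma}\label{euclid}
If $\alpha\in\piaG$ is pure, then the coset $\alpha E$ contains an automorphism whose matrix is diagonal.
\end{lemma}

\begin{proof}
Let $M=\Phi(\alpha)$ and $M'=M^{-1}$. The diagonal entries of $M$ are odd and the others are even. Applying Corollary~\ref{dominate}(2) to $\alpha$ and $\alpha^{-1}$ gives the following rule for $i\neq j$.
\begin{itemize}
\item[$(*)$] If $M_{ij}\neq0$ or $M'_{ij}\neq0$, then $P_{ji}\in E$. Replacing $\alpha$ by $\alpha P_{ji}^{\pm1}$ adds $\pm2$ times column $i$ of $M$ to column $j$.
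\end{itemize}
Put $s_i=\sum_j|M_{ij}|$, and choose $\alpha$ within its coset so that $(s_1,\dots,s_n)$ is lexicographically least. Suppose that $M$ is not diagonal, and let $i$ be the first index with $s_i>1$. The rows of $M$ above row $i$ vanish off the diagonal, and hence so do the same rows of $M'$.

If $|M_{ii}|=1$, choose $j\neq i$ with $M_{ij}\neq0$. If $|M_{ii}|>1$, the equation $\sum_jM_{ij}M'_{ji}=1$ lets us choose $j\neq i$ with $M_{ij}\neq0$ and $M'_{ji}\neq0$; note that then $j>i$. By parity, $|M_{ii}|\neq|M_{ij}|$.

When $|M_{ii}|<|M_{ij}|$, use $(*)$ to add $\pm2$ times column $i$ to column $j$, with the sign that decreases $|M_{ij}|$. When $|M_{ii}|>|M_{ij}|$, we have $|M_{ii}|>1$, so $M'_{ji}\neq0$ and $j>i$. Now use $(*)$ to add $\pm2$ times column $j$ to column $i$, with the sign that decreases $|M_{ii}|$. In both cases the column being added vanishes above row $i$. So $s_1,\dots,s_{i-1}$ are unchanged while $s_i$ decreases, a contradiction.
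\end{proof}

\subsection{Length reduction and ping-pong}\label{length}

We next deal with the automorphisms that Lemma~\ref{euclid} leaves behind.

\begin{prop}\label{nielsen}
Let $\alpha\in\Aut(\raag)$, and suppose that for each $v\in V$ there is an expression
\[ \alpha(v)=w_v\,v^{\pm1}\,w_v^{\rev}, \]
where $w_v$ is a word on $N(v)$. Then $\alpha\in E$.
\end{prop}

\begin{proof}
Among all members of $\alpha E$ that admit such expressions, and all choices of expressions, take one that minimises $\sum_v|w_v|$, and call this automorphism $\alpha$. Precomposing with the inversion of $v$ inverts every letter in the expression for $\alpha(v)$, so we may assume that its middle letter is $v$. We will show that $\alpha$ is the identity.

Let $w_{v^{-1}}$ be obtained from $w_v$ by inverting each letter in place. For every letter $a$ we then have
\begin{equation}\label{halves}
\alpha(a)=w_a\,a\,w_a^{\rev}=w_a\,a\,(w_{a^{-1}})^{-1}.
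\end{equation}
Define $X_a\subset\raag$ to be the set of elements represented by some reduced word beginning with $w_aa$. Note that $1\notin X_a$.

\medskip
\noindent\textbf{Step 1.} \emph{If the word $az$ is reduced, then so is $w_aaz$.}

By minimality, $w_a$ is reduced. Nor can it have the form $wa^{-1}$, since then $\alpha(a)=wa^{-1}w^{\rev}$ would be a shorter expression. A cancelling pair in $w_aaz$ would have one letter in $w_a$ and the other in $az$. By (N1), no letter of $w_a$ is adjacent to $a$. So the pair would consist of the displayed $a$ and the last letter of $w_a$, which we have just excluded.

\medskip
\noindent\textbf{Step 2.} \emph{If $a$ and $b$ are distinct non-adjacent letters, possibly inverse to each other, then $X_a\cap X_b=\emptyset$.}

Otherwise, by (W1), some sequence of shuffles turns a word $w_aaz$ into a word $w_bbz'$. Follow the individual letters through this sequence. The displayed $a$ and $b$ never pass each other, so by symmetry we may assume that $a$ lies to the left of $b$ throughout. No letter of $w_a$ can pass $a$, by (N1). Hence all the letters of $w_aa$ end up in $w_b$. Erasing throughout the letters that end up in $bz'$, we obtain a sequence of shuffles turning some word $w_aam$ into $w_b$.

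In particular $|w_a|<|w_b|$, so $b\neq a^{-1}$. Also $w_aam$ is a word on $N(b)$, so the vertex of $a$ dominates that of $b$. Thus $E$ contains the automorphism $\theta$ that sends $b$ to $a^{-1}ba^{-1}$ and fixes the other vertices. By~\eqref{halves},
\[ \alpha(a^{-1})\,w_b=w_{a^{-1}}\,a^{-1}\,w_a^{-1}\cdot w_a\,a\,m=w_{a^{-1}}\,m. \]
Since $\alpha(a^{-1})$ equals its reverse, it follows that
\[ \alpha\theta(b)=\alpha(a^{-1})\,w_b\,b\,w_b^{\rev}\,\alpha(a^{-1})=(w_{a^{-1}}m)\,b\,(w_{a^{-1}}m)^{\rev}. \]
Here $w_{a^{-1}}m$ is a word on $N(b)$ of length $|w_b|-1$, and $\alpha\theta$ agrees with $\alpha$ on the other vertices. This contradicts minimality.

\medskip
\noindent\textbf{Step 3.} \emph{Let $a$ be a letter.}
\begin{itemize}
\item[(i)] \emph{If $g\notin X_{a^{-1}}$, then $\alpha(a)g\in X_a$.}
\item[(ii)] \emph{If the letter $b$ is adjacent to $a$, then $\alpha(b)X_a\subseteq X_a$.}
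\end{itemize}

For (i), write $g=w_{a^{-1}}z$ with $z$ a reduced word. Then $\alpha(a)g=w_aaz$, by~\eqref{halves}. If $az$ were not reduced, then by (W2) we could shuffle $z$ to begin with $a^{-1}$, and Step~1 would give $g\in X_{a^{-1}}$. So $az$ is reduced, and Step~1 gives $\alpha(a)g\in X_a$.

For (ii), note that $\alpha(b)$ is represented by a word on $\lk(a)$, by (N2). It therefore suffices to show that $yX_a\subseteq X_a$ for each letter $y$ adjacent to $a$. Let $w_aaz$ be reduced. By (N1), $y$ is adjacent to every letter of $w_aa$. If $yw_aaz$ is reduced, we shuffle it to $w_aayz$. If not, then the initial $y$ forms a cancelling pair with a letter of $z$. Deleting this pair leaves a word that begins with $w_aa$, and this word is reduced, since multiplication by $y$ lowers length by at most one.

\medskip
\noindent\textbf{Step 4.} \emph{If the word $az$ is reduced, then $\alpha(az)\in X_a$.}

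We induct on $|z|$. For empty $z$, apply (i) with $g=1$. Otherwise write $z=bz'$, with $b$ a letter. If $b$ is adjacent to $a$, then $az'$ is reduced, and $\alpha(az)=\alpha(b)\alpha(az')\in X_a$ by induction and (ii). If not, then $b$ and $a^{-1}$ are distinct non-adjacent letters. By induction $\alpha(z)\in X_b$, so $\alpha(z)\notin X_{a^{-1}}$ by Step~2, and (i) applies.

\medskip
Finally, let $v\in V$. As $\alpha$ is surjective, Step~4 shows that $v\in X_a$ for some letter $a$. But $v$ has length one, so $a=v$ and $w_v$ is empty. Hence $\alpha(v)=v$.
\end{proof}

\subsection{Finite generating sets}\label{gens}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{palgens}]
Let $\alpha\in\piaG$. Its permutation $\delta$ defines a diagram automorphism, by Corollary~\ref{dominate}(1), and $\delta^{-1}\alpha$ is pure palindromic. By Lemma~\ref{euclid}, some $\beta\in\delta^{-1}\alpha E$ has diagonal matrix. Corollary~\ref{dominate}(2) then gives $\supp(\beta(v))\subseteq N(v)$ for every $v\in V$.

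Take a palindrome for $\beta(v)$ and delete all letters whose vertices lie outside $N(v)$. This amounts to applying the retraction $\raag\to\langle N(v)\rangle$, which fixes $\beta(v)$. We obtain a palindrome on $N(v)$ that represents $\beta(v)$ and has middle letter $v^{\pm1}$. So $\beta\in E$ by Proposition~\ref{nielsen}, and $\alpha\in\delta E$.

Conversely, the proposed generators and their inverses lie in $\piaG$, which is closed under composition. Hence $\piaG$ is precisely the group that they generate.
\end{proof}

Since the proof never disturbs a vertex that is already fixed, it also yields the relative version obtained in~\cite{FT18}. For any numbering of $V$, write $\piaG(k)$ for the pointwise stabiliser of $\{v_1,\dots,v_k\}$ in $\piaG$.

\begin{theorem}[Fullarton--Thomas]\label{stabs}
Those generators in Theorem~\ref{palgens} that belong to $\piaG(k)$ generate $\piaG(k)$.
\end{theorem}

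\begin{proof}
If $\alpha\in\piaG(k)$, then $\delta\in\piaG(k)$. Repeat the argument with $E$ replaced by the group generated by the $\iota_i$ and the well-defined $P_{ij}$ having $i>k$. In Lemma~\ref{euclid}, a column is altered only if it has a non-zero off-diagonal entry or a diagonal entry other than $\pm1$, so its index exceeds $k$. In Proposition~\ref{nielsen}, minimality makes $w_{v_i}$ empty for $i\leq k$, and we alter $\alpha(v)$ only when $w_v$ is non-empty or $\alpha(v)=v^{-1}$. So every move that we use lies in the smaller group.
\end{proof}

\end{document}
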